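\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\D}{D}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Partial groupoids and Helly numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a partial groupoid records which higher Segal conditions it satisfies.
Hackney and Lynd proved that, except for groupoids, it equals the Helly number of any characteristic action whose closed sets satisfy the descending chain condition.
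We give a short proof from the definitions, by reading both invariants off the edges that act on all but at most one of $k+1$ given points.
The same argument yields a partial group of degree $2$ having a characteristic action of infinite Helly number, so the chain condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In the nerve $X$ of a groupoid, the Segal maps
\[
X_n \to X_1 \times_{X_0} \cdots \times_{X_0} X_1
\]
are bijective.
A symmetric simplicial set for which they are injective is called a \emph{partial groupoid}, and the partial groupoids with one vertex are Chermak's partial groups \cite{Che,HL1}.
The higher Segal conditions of Dyckerhoff and Kapranov \cite{DK} weaken bijectivity in a different way.
Hackney and Lynd \cite{HL2} connected the two notions through the \emph{degree} $\deg(L)$ of a partial groupoid $L$, the least $k \geq 1$ for which $L$ is lower $(2k{-}1)$-Segal.
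This invariant has since been studied in connection with nonassociativity \cite[\S3]{HLS} and with coskeletality \cite[\S6]{Hac}.

\subsection{The theorem of Hackney and Lynd}
A characteristic action $\rho\colon E \to L$ presents $L$ as the image of a groupoid $E$.
Each simplex of $L$ then has a domain, a subset of $E_0$.
The intersections of domains are the closed sets of a closure space, whose Helly number is written $h(\rho)$.
Our purpose is to give a simpler proof of the following result \cite[Theorems~1.3 and~8.1]{HL2}.

\begin{theorem}[Hackney--Lynd]\label{main}
Let $L$ be a partial groupoid which is not a groupoid, and let $\rho\colon E \to L$ be a characteristic action.
Then $\deg(L) \leq h(\rho)$, with equality if the closed subsets of $E_0$ satisfy the descending chain condition.
\end{theorem}

Whether equality needs the chain condition is left open in \cite[\S1.2]{HL2}.
Example~\ref{counterexample} shows that it can fail without it.

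\subsection{All but one point: method and earlier work}
Given a tuple $p$ of $k+1$ points of $E_0$, let $M(p)$ be the set of edges of $L$ that act on all but at most one of them.
The inequality $h(\rho) \leq k$ says that, for every $p$, \emph{all} the edges in $M(p)$ act on a common point.
For $k \geq 2$, we show that the lower $(2k{-}1)$-Segal condition says that, for every $p$, \emph{any finitely many} of them do.
Under the chain condition these statements are the same, and the theorem follows.

The idea of considering $M(p)$ is borrowed from Berge and Duchet \cite{BD}; see also \cite[\S2.1]{DGS}.
They showed that a finite hypergraph is $k$-Helly exactly when, for any $k+1$ vertices, the hyperedges containing at least $k$ of them have a common vertex.
The choice of points in Proposition~\ref{fill} and the pigeonhole step in Proposition~\ref{meet} are modelled on the usual proof of their theorem.
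From Hackney and Lynd we take the description of a simplex by the edges leaving one vertex, and its use in testing Segal conditions \cite[\S4.2]{HL2}.
The device of creating gaps by repeating a vertex occurs in \cite[Example~3.19]{HL2}.

The original proof of Theorem~\ref{main} is the only other one we know.
It converts independent families into critical families by an adjunction, compares the Helly number of $E_0$ with those of the fibers of $\rho$ (with an exceptional case $h(\rho)=2$), and refines critical families into critical families of domains of edges \cite[7.11--7.17, 8.5]{HL2}.
It also uses retracts of cartesian cubes to remove the gaps from the Segal conditions \cite[3.16, 4.10]{HL2}.
None of these steps is needed here.
The only result we use without proof is the classical nerve theorem for groupoids.

\subsection{Outline}
Section~\ref{sec simplices} recalls the definitions and proves one lemma about simplices.
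Section~\ref{sec cores} expresses the Helly number in terms of $M(p)$, and Section~\ref{sec proof} proves the theorem.
Section~\ref{sec chain} contains the counterexample.
It may be skipped, along with all remarks, by a reader who wants only the proof.

\section{Simplices and their domains}\label{sec simplices}

\subsection{Symmetric sets and degree}
A \emph{symmetric set} $X$ is a presheaf on the category of the sets $[n]=\{0,\dots,n\}$, $n \geq 0$, and all functions between them.
For $x \in X_n$ and $i,j,l \in [n]$, we write $x_{ij} \in X_1$ and $x_{ijl} \in X_2$ for the pullbacks of $x$ along $(0,1) \mapsto (i,j)$ and $(0,1,2) \mapsto (i,j,l)$.
The \emph{spine} of $x$ is $(x_{01},\dots,x_{n-1,n})$, and the Segal map sends $x$ to its spine.
Thus $X$ is a partial groupoid when simplices of positive dimension are determined by their spines.

By \emph{row $t$} of $x$ we mean the tuple $(x_{tj})_j$ of edges leaving vertex $t$.
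Its entry $x_{tt}$ is an \emph{identity}, that is, the degenerate edge $\id_a$ on a vertex $a$.
For nonempty $T \subseteq [n]$, we write $X_T$ for $X_{|T|-1}$ with the vertices of each simplex labelled in order by $T$.

A subset $I \subset [n]$ is \emph{gapped} if it contains no two consecutive integers.
Simplices $y^i \in X_{[n]\setminus i}$, for $i \in I$, are \emph{compatible} if $y^i$ and $y^j$ have the same restriction to $[n]\setminus\{i,j\}$ whenever $i \neq j$.
A \emph{filler} for them is a simplex $x \in X_n$ restricting to every $y^i$.

\begin{definition}\label{def degree}
Let $k \geq 1$.
A symmetric set $X$ is \emph{lower $(2k{-}1)$-Segal} if, for all $n$ and all gapped $I \subset [n]$ of size $k+1$, every compatible family $(y^i)_{i \in I}$ has a unique filler.
The least such $k$ is $\deg(X)$, and $\deg(X)=\infty$ if there is none.
\end{definition}

In \cite[Definition~3.5]{HL2}, following Walde \cite{Wal}, the requirement is that the cube $J \mapsto X_{[n]\setminus J}$, $J \subseteq I$, be a limit diagram.
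This is the same condition.
Indeed, an element of the limit over nonempty $J$ is determined by its components $y^i$ at singletons, and compatibility says that the restriction of $y^i$ to $[n]\setminus J$ is independent of $i \in J$.

We identify a groupoid with its nerve, in which a simplex is a matrix $(e_{ij})$ of morphisms satisfying $e_{jl}\circ e_{ij}=e_{il}$.
The nerve theorem \cite[4.1]{Gro} states that a symmetric set is a groupoid if and only if its Segal maps are bijective.
If $\deg(X)=1$, then taking $I=\{0,n\}$ gives $X_n \cong X_{n-1}\times_{X_{n-2}}X_{n-1}$ for $n \geq 2$, and the Segal maps are bijective by induction.
So a symmetric set which is not a groupoid has degree at least $2$.

\subsection{Characteristic actions}
A \emph{characteristic action} of a partial groupoid $L$ is a surjective map of symmetric sets $\rho\colon E \to L$, where $E$ is a groupoid and $\rho$ is injective on the simplices with any given initial vertex.
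(The injectivity will not be used in the proof.)
We fix such a map through Section~\ref{sec proof}, and call the elements of $E_0$ \emph{points}.

A simplex $x$ of $L$ \emph{acts on} a point $q$ if $x=\rho(e)$ for some $e$ with initial vertex $q$.
The set of such points is the \emph{domain} $\D(x)$.
For a set $F$ of edges we put $\D(F)=\bigcap_{g \in F}\D(g)$, with $\D(\varnothing)=E_0$.

The next lemma is essentially \cite[Theorem~2.11 and Lemma~6.4]{HL2}.
We prove it directly; for the argument with triangles, compare \cite[\S3.1]{Hac}.

\begin{lemma}\label{rows}
Let $t \in T \subseteq [n]$.
\begin{enumerate}
\item\label{unique} A simplex $x \in L_T$ is determined by its row $t$.
\item\label{exist} A tuple $(g_j)_{j \in T}$ of edges of $L$, with $g_t$ an identity, is row $t$ of a simplex if and only if the $g_j$ act on a common point.
\item\label{domain} If $x \in L_n$, then $\D(x)=\bigcap_{j=0}^n \D(x_{0j})$.
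\end{enumerate}
\end{lemma}

\begin{proof}
The edge $x_{it}$ is obtained from $x_{ti}$ by the transposition of $[1]$.
So row $t$ determines the spine $(x_{it},x_{tj})$ of the triangle $x_{itj}$, hence that triangle, and hence its edge $x_{ij}$.
In particular it determines the vertices and the spine of $x$, which proves \eqref{unique}.

Every $x \in L_T$ has a lift $e$, and all the edges $x_{tj}=\rho(e_{tj})$ act on vertex $t$ of any such lift.
Conversely, suppose that the $g_j$ act on $q$.
Choose lifts $u_j$ of $g_j$ with source $q$, taking $u_t=\id_q$.
Then $e_{ij}=u_j\circ u_i^{-1}$ defines a simplex $e \in E_T$ whose vertex $t$ is $q$, and row $t$ of $\rho(e)$ is $(g_j)$.
This proves \eqref{exist}.
When $t=0$ and $g_j=x_{0j}$ we have $\rho(e)=x$ by \eqref{unique}, so it also proves \eqref{domain}.
\end{proof}

\section{Cores of tuples of points}\label{sec cores}

The \emph{closure} $\cl(A)$ of $A \subseteq E_0$ is the intersection of all domains of simplices that contain $A$, and $A$ is \emph{closed} if $\cl(A)=A$.
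We define the Helly number as in \cite[Definitions~7.1 and~7.3]{HL2}.

\begin{definition}
The \emph{core} of a finite nonempty family $(A_i)_{i \in I}$ of nonempty subsets of $E_0$ is the closed set
\[
\bigcap_{i \in I}\cl\Bigl(\,\bigcup_{j \neq i}A_j\Bigr).
\]
The family is \emph{independent} if its core is empty.
When $\varnothing$ is closed, the \emph{Helly number} $h(\rho) \in \mathbb{N}\cup\{\infty\}$ is the supremum of the sizes $|I|$ of independent families.
\end{definition}

Discarding members of a family, or replacing each by one of its points, cannot enlarge the core.
So for $k \geq 1$, we have $h(\rho) \leq k$ if and only if every $(k{+}1)$-tuple of points, regarded as a family of singletons, has nonempty core.

For a tuple of points $p=(p_i)_{i \in I}$, let
\[
M(p)=\{\, g \in L_1 \mid g \text{ acts on } p_i \text{ for all but at most one } i \in I \,\}.
\]
By Lemma~\ref{rows}\eqref{domain}, the closure of $\{p_j \mid j \neq i\}$ is the intersection of the domains of the \emph{edges} that act on every $p_j$ with $j \neq i$.
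Intersecting over $i$ gives
\begin{equation}\label{core}
\core(p)=\D(M(p)).
\end{equation}

\begin{remark}
All $(k{+}1)$-tuples have nonempty core exactly when the classical Helly property holds: closed sets $C_0,\dots,C_m$, with $m \geq k$, have a common point whenever any $k$ of them do.
In one direction, apply the Helly property to the $k+1$ sets $\cl\{p_j \mid j \neq i\}$.
In the other, use induction on $m$ to choose $p_i \in \bigcap_{j \neq i}C_j$ for $0 \leq i \leq k$, and note that every $C_j$ contains $\core(p)$.
\end{remark}

\section{Degree and finite intersections}\label{sec proof}

For $k \geq 1$, consider the following condition on $\rho$.
\begin{equation}\tag{$\mathrm{F}_k$}\label{F}
\D(F) \neq \varnothing \quad\text{for all } p \in E_0^{k+1} \text{ and all finite } F \subseteq M(p).
\end{equation}
Propositions~\ref{fill} and~\ref{meet} below show that \eqref{F} implies the lower $(2k{-}1)$-Segal condition, and is equivalent to it when $k \geq 2$.
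We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
If every $(k{+}1)$-tuple of points has nonempty core, then \eqref{F} holds by \eqref{core}, and so $\deg(L) \leq k$ by Proposition~\ref{fill}.
Since $\deg(L) \geq 2$, the case $k=1$ shows that some pair has empty core.
Thus $\varnothing$ is closed, and $h(\rho)$ is defined and at least $2$.
If it is finite, the case $k=h(\rho)$ gives $\deg(L) \leq h(\rho)$.

Now assume the chain condition.
For the reverse inequality we may suppose that $k=\deg(L)$ is finite.
Then \eqref{F} holds by Proposition~\ref{meet}.
Given $p \in E_0^{k+1}$, choose a finite $F \subseteq M(p)$ for which the closed set $\D(F)$ is minimal.
Adjoining an edge of $M(p)$ to $F$ does not change $\D(F)$, so
\[
\core(p)=\D(M(p))=\D(F) \neq \varnothing.
\]
Hence $h(\rho) \leq k$.
\end{proof}

\begin{proposition}\label{fill}
If $k \geq 1$ and \eqref{F} holds, then $L$ is lower $(2k{-}1)$-Segal.
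\end{proposition}

\begin{proof}
Let $I \subset [n]$ be gapped of size $k+1$, and let $(y^i)_{i \in I}$ be compatible.
Pick $t \in [n]\setminus I$.
For $j \in [n]$ set $g_j=y^i_{tj}$, where $i$ is any element of $I \setminus j$; by compatibility the choice does not matter.
Row $t$ of $y^i$ is then $(g_j)_{j \neq i}$.
By Lemma~\ref{rows}\eqref{unique}, the fillers are exactly the simplices whose row $t$ is $(g_j)_{j \in [n]}$, and there is at most one.

For each $i \in I$, Lemma~\ref{rows}\eqref{exist} gives a point $p_i$ on which all $g_j$ with $j \neq i$ act.
Every $g_j$ therefore lies in $M(p)$, where $p=(p_i)_{i \in I}$.
By \eqref{F} the $g_j$ act on a common point, so a filler exists by Lemma~\ref{rows}\eqref{exist}.
\end{proof}

\begin{proposition}\label{meet}
If $k \geq 2$ and $L$ is lower $(2k{-}1)$-Segal, then \eqref{F} holds.
\end{proposition}

\begin{proof}
Fix $p \in E_0^{k+1}$, and induct on the size $m$ of $F \subseteq M(p)$.
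If $m \leq k$, then some $p_i$ lies in $\D(F)$, since each edge in $F$ rules out at most one of the $k+1$ indices.

Let $m>k$.
As $k \geq 2$, any two edges in $F$ act on a common point, so all of them have the same source $a$.
Put $n=2m-1$, list $F$ using odd indices as $g_1,g_3,\dots,g_n$, and set $g_j=\id_a$ for even $j \in [n]$.
The set $I=\{1,3,\dots,2k+1\} \subset [n]$ is gapped of size $k+1$.

For $i \in I$, the edges in $F \setminus g_i$ act on a common point by induction.
That point lies over $a$, so $\id_a$ acts on it too.
By Lemma~\ref{rows}\eqref{exist}, the tuple $(g_j)_{j \neq i}$ is row $0$ of some $y^i \in L_{[n]\setminus i}$.
The $y^i$ are compatible by Lemma~\ref{rows}\eqref{unique}, so they have a filler.
Its row $0$ is $(g_j)_{j \in [n]}$, because each $j$ differs from some $i \in I$.
Hence $\D(F) \neq \varnothing$ by Lemma~\ref{rows}\eqref{exist}.
\end{proof}

\section{The chain condition}\label{sec chain}

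The chain condition served only to pass from the finite subsets of $M(p)$ to $M(p)$ itself.
It may therefore be weakened to compactness: every family of closed sets with empty intersection has a finite subfamily with empty intersection.
Some hypothesis is needed, even for partial groups.

\begin{example}\label{counterexample}
Let $b_1,b_2$ be the standard basis of $\Z^2$.
Inside the nerve of $\Z^2$, let $L$ be the union of the nerves of $\Z b_1$ and $\Z b_2$.
This is a partial group, and it is not a group because $(b_1,b_2)$ is not a spine.

Let $S_1$ and $S_2$ be disjoint copies of $\Z\setminus\{0\}$.
Let $E$ be the groupoid on $S_1 \amalg S_2$ with one morphism $u \to v$ when $u$ and $v$ lie in the same $S_c$, and none otherwise.
Define $\rho$ by sending this morphism to $(v-u)b_c$.
A list of integers is determined by its first term and its successive differences, and every finite list can be translated so as to avoid $0$.
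So $\rho\colon E \to L$ is a characteristic action.
For $m \neq 0$ we have
\[
\D(mb_c)=S_c\setminus\{-m\}.
\]
Every finite subset of $S_1$ is an intersection of such sets, hence closed.
It follows that every tuple of distinct points of $S_1$ has empty core, and $h(\rho)=\infty$.

On the other hand, two entries of any triple $p$ lie in the same $S_c$.
An edge in $M(p)$ acts on at least one of those two, so it belongs to $\Z b_c$.
Finitely many such edges act together on all but finitely many points of $S_c$.
Thus $(\mathrm{F}_2)$ holds, and $\deg(L)=2$ by Proposition~\ref{fill}.
\end{example}

\begin{remark}
The same computation gives Helly number $\infty$ for the partial action of $\Z$ on $\Z\setminus\{0\}$ by translation, rather than the value $1$ stated in \cite[Example~8.2(3)]{HL2}.
One does get $1$ by acting on the positive integers, where the closed sets form a chain with least element $\varnothing$.
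\end{remark}

\end{document}
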